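\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exponential decay for discrete velocity kinetic equations:\\
a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.}
Toshpulatov proved exponential $L^2$ convergence to equilibrium for a class of nonlinear discrete velocity models on the torus, in one and three dimensions, including interaction rates that vanish in vacuum. We deduce all four decay theorems of that work from one elementary estimate. The solution is cut off from below at half of its mean and then compared with free transport over one period. The argument works in every dimension, needs no bound on the interaction rate near vacuum, and gives a closed formula for the decay rate, with multiplicative constant $11/10$.
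\\

\textbf{Résumé.}
Toshpulatov a démontré la convergence exponentielle vers l'équilibre dans $L^2$ pour des modèles non linéaires à vitesses discrètes sur le tore. Nous retrouvons ses quatre théorèmes par une seule estimation élémentaire : la solution est tronquée inférieurement à la moitié de sa moyenne, puis comparée au transport libre sur une période.

\tableofcontents

\section{Introduction}

Let $\T^d=\R^d/\Z^d$, $V:=\{\pm e_1,\dots,\pm e_d\}$ and $N:=2d$. This paper concerns the system
\begin{equation}\label{eq}
\begin{cases}
\displaystyle \partial_t f_a+c\,a\cdot\nabla_x f_a=Q_a:=k(f,x)\sum_{b\in V}(f_b-f_a),& x\in\T^d,\ t>0,\ a\in V,\\
{f_a}_{|t=0}=f_{0,a},& x\in \T^d.
\end{cases}
\end{equation}
Here $f_a\ge0$ is the density of the particles with velocity $ca$, the speed $c>0$ is fixed, and the interaction rate $k\ge0$ depends on $f=(f_a)_{a\in V}$ and on $x$. Write $u_i:=f_{e_i}$, $v_i:=f_{-e_i}$ and $\rho:=\sum_af_a$. For $d=1$ the right hand sides are $k(v-u)$ and $k(u-v)$, so that $k=1$ gives the Goldstein-Taylor model and $k=\rho$ gives the Carleman model. For $d=3$ they are $k(\rho-6u_i)$ and $k(\rho-6v_i)$. These are the two systems studied in \cite{Tos}.

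For $z\in\R^V$ and $w\in L^2(\T^d;\R^V)$ we set
\[
|z|^2:=\sum_a z_a^2,\qquad \Gamma(z):=\sum_{a,b}(z_a-z_b)^2,\qquad
\|w\|^2:=\int_{\T^d}|w|^2dx,\qquad \langle w\rangle:=\frac1N\sum_a\int_{\T^d}w_a\,dx,
\]
and we identify a real number with the vector all of whose components equal it. Expanding the squares gives
\begin{equation}\label{Gamma}
\Gamma(z)=2N|z|^2-2\Big(\sum_az_a\Big)^2=\frac2N\sum_a\Big(\sum_b(z_b-z_a)\Big)^2.
\end{equation}
The mean $m:=\langle f_0\rangle$ is conserved, so the expected limit of $f(t)$ is the \emph{global equilibrium} $f\equiv m$. The quantity $\|f(t)-m\|^2$ decreases at the rate $\int_{\T^d}k\,\Gamma(f)\,dx$. There are two obstacles to turning this into exponential decay. First, $\Gamma(f)$ vanishes at every \emph{local equilibrium}, that is, whenever $f_a$ does not depend on $a$. Second, $k$ may vanish in vacuum, as it does in the Carleman model.

Global weak solutions were constructed by Lions and Toscani \cite{LT}. For the linear Goldstein-Taylor model, exponential decay is proved in \cite{BS,Tran,AESW}. Toshpulatov \cite{Tos} proved it for general nonlinear rates and large bounded data, and we refer to that paper for the earlier history. The proof there adds to Boltzmann's entropy a term built from the solution of a Poisson equation, in the spirit of \cite{DMS}. It uses elliptic regularity and the Lions-Magenes lemma, and it reaches data with vacuum by approximation and weak lower semicontinuity. The two dimensions are treated by separate computations.

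A different way around the first obstacle goes back to Haraux \cite{Har}: one compares the damped equation with the undamped one and proves an observability inequality for the latter. Tran \cite{Tran} applied this method to linear kinetic equations, using Fourier series for the observability inequality. Among recent works on nonlinear equations, Evans, Morris and Yolda\c{s} \cite{EMY} treat BGK-type models with density dependent rates, for data lying between two multiples of a Maxwellian. Roschkowski and Gernandt \cite{RG} prove a comparison principle which transfers decay from constant rates to state dependent rates lying between two positive constants. Lee \cite{Lee} applies a free transport estimate to the logarithm of a solution of the Boltzmann or BGK equation, under a Gaussian lower bound. These lower bounds exclude the second obstacle.

We follow the method of Haraux and Tran, and Lemma \ref{free} below is the $d$ dimensional form of Tran's Fourier computation for the Goldstein-Taylor model. As in \cite{Lee}, we apply the method to a nonlinear function of the solution. Our contribution is the observation that the choice
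\[
g_a:=\max\{f_a,\,m/2\}
\]
removes the second obstacle. Near vacuum $g$ is constant, so the behavior of $k$ there plays no role. On the other hand, $g$ retains at least half of the distance of $f$ from the constants. Truncation is of course a classical tool, but we have not seen it used in this way. The resulting proof needs only the chain rule along characteristics, Parseval's identity and the Cauchy-Schwarz inequality. It involves no entropy, auxiliary equation, approximation or small parameter, and it covers both dimensions and both classes of rates of \cite{Tos} at once.

Section 2 contains the statements, Section 3 the proofs, and Section 4 some closing comments.

\section{Main results}

The rate $k$ is a Borel function from $[0,\infty)^V\times\T^d$ to $[0,\infty]$, with the convention $\infty\cdot0=0$. We keep the terminology of \cite{Tos}.

\begin{definition}
\begin{itemize}
\item[(i)] The rate $k$ is of \emph{type 1} if, for each $M>0$, it is bounded above on $[0,M]^V\times\T^d$ by a constant $\kappa_1(M)$.
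\item[(ii)] The rate $k$ is of \emph{type 3} if, whenever $0<\delta\le M$, it lies between two positive constants $\kappa_3(\delta,M)$ and $\kappa_4(\delta,M)$ on $[\delta,M]^V\times\T^d$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{weak solution} of \eqref{eq} is a family of non-negative functions $f_a\in L^\infty([0,\infty)\times\T^d)$ such that $Q_a\in L^1_{\rm loc}([0,\infty)\times\T^d)$ and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_{\T^d}\big[f_a(\partial_t\psi+c\,a\cdot\nabla_x\psi)+Q_a\psi\big]dx\,dt+\int_{\T^d}f_{0,a}\,\psi_{|t=0}\,dx=0
\end{equation}
for all $a\in V$ and $\psi\in C_c^\infty([0,\infty)\times\T^d)$.
\end{definition}

We always take the representative of $f$ that is continuous in time with values in $L^1$; it is given by \eqref{mild} below. For existence we refer to \cite{LT}. Our results apply to every weak solution, so no existence or uniqueness theorem enters the proofs.

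In the next three theorems $d\ge1$ is arbitrary, $f$ is a weak solution, $M:=\max_a\|f_{0,a}\|_{L^\infty}$, and $m:=\langle f_0\rangle>0$. Given $\kappa,K>0$, the conclusion is always the estimate
\begin{equation}\label{decay}
\|f(t)-m\|^2\le\frac{11}{10}\,e^{-2\lambda t}\,\|f_0-m\|^2\quad\text{for all }t\ge0,
\qquad\text{where}\quad\lambda:=\frac{\kappa c^2}{8c^2+16d^2\kappa K}.
\end{equation}

\begin{theorem}\label{type3}
Let $k$ be of type 3, and let $f_{0,a}\ge\delta>0$ for all $a$. Then \eqref{decay} holds with $\kappa=\kappa_3(\delta,M)$ and $K=\kappa_4(\delta,M)$.
\end{theorem}

The cases $d=1$ and $d=3$ are Theorems 2.3 and 2.6 of \cite{Tos}. The next statement allows vacuum in the initial data.

\begin{theorem}\label{type1}
Let $k$ be of type 1, and let $k(z,x)\ge k_1(x)(\sum_az_a)^\alpha$, where $\alpha\ge0$ and $k_0:=\operatorname{ess\,inf}k_1>0$. Then \eqref{decay} holds with $\kappa=k_0(m/2)^\alpha$ and $K=\kappa_1(M)$.
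\end{theorem}

The cases $d=1$ and $d=3$ with $\alpha\in[0,1]$ are Theorems 2.4 and 2.7 of \cite{Tos}. The constants $\kappa_1,\kappa_3,\kappa_4$ enter the decay rates obtained there as well. Both theorems are special cases of the following one.

\begin{theorem}\label{main}
Let $f_{0,a}\ge\delta\ge0$ for all $a$. Suppose that there are $\kappa,K>0$ such that, for almost every $x\in\T^d$,
\begin{equation}\label{hyp}
\kappa\le k(z,x)\le K\qquad\text{for all }z\in[\delta,M]^V\text{ with }\max_az_a>m/2.
\end{equation}
Then \eqref{decay} holds.
\end{theorem}

Condition \eqref{hyp} imposes nothing near $z=0$. For example, it holds with $\delta=0$ for $k=\rho^\alpha$ and every $\alpha\in\R$, because $m/2<\sum_az_a\le NM$ on the set in question.

\section{The $d$ dimensional model}

\subsection{Lyapunov functionals}

We first record the standard properties of weak solutions. Our only Lyapunov functional for the decay estimate is $E(t):=\|f(t)-m\|^2$.

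\begin{lemma}\label{basic}
Let $f$ be a weak solution with $0\le\delta\le f_{0,a}\le M$ for all $a$.
\begin{itemize}
\item[(i)] Let $\varphi\in C^1(\R)$, or let $\varphi(r)=\max\{r,\ell\}$ with $\ell\in\R$ and $\varphi'(r):=\one_{\{r>\ell\}}$. Then, for almost every $x$ and all $t\ge0$,
\begin{equation}\label{chain}
\varphi\big(f_a(t,x+cta)\big)=\varphi\big(f_{0,a}(x)\big)+\int_0^t\big(\varphi'(f_a)Q_a\big)(s,x+csa)\,ds.
\end{equation}
\item[(ii)] For all $t\ge0$ we have $\langle f(t)\rangle=m$, $\delta\le f_a(t)\le M$ almost everywhere, and
\begin{equation}\label{energy}
E(0)-E(t)=\int_0^t\!\!\int_{\T^d}k\,\Gamma(f)\,dx\,ds.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ After the change of variables $x\mapsto x+cta$, identity \eqref{weak} says that $f_a(t,x+cta)$ has weak time derivative $Q_a(t,x+cta)$ and initial value $f_{0,a}(x)$. Hence, after modifying $f$ on a null set,
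\begin{equation}\label{mild}
f_a(t,x+cta)=f_{0,a}(x)+\int_0^tQ_a(s,x+csa)\,ds.
\end{equation}
For almost every $x$ this is a bounded, locally absolutely continuous function of $t$. For such a function $F$ and both kinds of $\varphi$, the composition $\varphi(F)$ is locally absolutely continuous with derivative $\varphi'(F)F'$ almost everywhere \cite[Lemmas 7.5 and 7.6]{GT}. This gives \eqref{chain}.

$(ii)$ Let $\varphi\in C^1(\R)$. We integrate \eqref{chain} in $x$, sum over $a$, and symmetrize in $a$ and $b$:
\[
\sum_a\int_{\T^d}\big[\varphi(f_{0,a})-\varphi(f_a(t))\big]dx
=\frac12\int_0^t\!\!\int_{\T^d}k\sum_{a,b}\big(\varphi'(f_a)-\varphi'(f_b)\big)(f_a-f_b)\,dx\,ds.
\]
The choice $\varphi(r)=r$ gives $\langle f(t)\rangle=m$, and $\varphi(r)=(r-m)^2$ gives \eqref{energy}. For the convex function $\varphi(r)=\operatorname{dist}(r,[\delta,M])^2$ the right hand side is non-negative and $\varphi(f_{0,a})=0$. Therefore $\varphi(f_a(t))=0$ almost everywhere.
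\end{proof}

\subsection{Proofs}

Free transport is periodic in time with period $T:=1/c$. The next lemma says that, over one period, it cannot stay close to local equilibrium unless it is close to a constant.

\begin{lemma}\label{free}
Let $w\in L^2(\T^d;\R^V)$ and $h_a(t,x):=w_a(x-cta)$. Then
\[
2T\,\|w-\langle w\rangle\|^2\le\int_0^T\!\!\int_{\T^d}\Gamma(h)\,dx\,dt.
\]
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume $\langle w\rangle=0$. By Parseval's identity and the substitution $t=Ts$, the right hand side equals $T\sum_{\xi\in\Z^d}\sum_{a,b}I_{ab}(\xi)$, where
\[
I_{ab}(\xi):=\int_0^1\big|\hat w_a(\xi)-e^{2\pi i s(a-b)\cdot\xi}\,\hat w_b(\xi)\big|^2ds.
\]
It suffices to show that $\sum_{a,b}I_{ab}(\xi)\ge2\sum_a|\hat w_a(\xi)|^2$ for each $\xi$. For $\xi=0$ the left hand side is $\Gamma(\hat w(0))$, which equals $2N|\hat w(0)|^2$ by \eqref{Gamma}. Let $\xi\ne0$. If the integer $(a-b)\cdot\xi$ is not zero, the cross term integrates to zero and $I_{ab}(\xi)=|\hat w_a(\xi)|^2+|\hat w_b(\xi)|^2$. Since $b\mapsto b\cdot\xi$ is not constant on $V$, every $a$ has at least one such partner $b$. Summing over these ordered pairs gives the claim.
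\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $D:=E(0)-E(T)$, which equals $\int_0^T\int_{\T^d}k\,\Gamma(f)\,dx\,dt$ by \eqref{energy}. Define
\[
g_a:=\max\{f_a,\,m/2\},\qquad R_a:=\one_{\{f_a>m/2\}}Q_a,\qquad h_a(t,x):=g_a(0,x-cta).
\]

\emph{Step 1. The dissipation controls the truncated solution.} We claim that, almost everywhere,
\begin{equation}\label{point}
\Gamma(g)\le\frac1\kappa\,k\,\Gamma(f),\qquad |R|^2\le\frac{NK}{2}\,k\,\Gamma(f).
\end{equation}
Where $\max_af_a\le m/2$, both left hand sides are zero. Elsewhere $\kappa\le k\le K$, by \eqref{hyp} and Lemma \ref{basic}~$(ii)$. There it suffices to note that $|g_a-g_b|\le|f_a-f_b|$, and that $|R|^2\le|Q|^2=\frac N2k^2\Gamma(f)$ by \eqref{Gamma}.

By \eqref{chain}, $g_a(t,x+cta)-h_a(t,x+cta)=\int_0^tR_a(s,x+csa)\,ds$. The Cauchy-Schwarz inequality and \eqref{point} give, for $0\le t\le T$,
\[
\|g(t)-h(t)\|^2\le t\int_0^t\|R(s)\|^2ds\le\frac{NK}{2}\,t\,D.
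\]
Moreover $\Gamma(h)\le2\Gamma(g)+2\Gamma(g-h)\le2\Gamma(g)+4N|g-h|^2$ by \eqref{Gamma}. Hence, with $\mu:=\langle g(0)\rangle$, Lemma \ref{free} and \eqref{point} yield
\begin{equation}\label{gD}
2T\,\|g(0)-\mu\|^2\le\int_0^T\!\!\int_{\T^d}\Gamma(h)\,dx\,dt\le\Big(\frac2\kappa+N^2KT^2\Big)D.
\end{equation}

\emph{Step 2. Truncation loses at most a factor of two.} Since $g\ge f$, we have $\mu\ge m$. Where $f_a\ge m/2$ we have $g_a=f_a$. Where $0\le f_a<m/2$ we have
\[
|f_a-\mu|\le\mu\le2\mu-m=2|g_a-\mu|.
\]
The constant closest to $f_0$ in $L^2$ is its mean $m$. Therefore
\begin{equation}\label{fg}
E(0)\le\|f_0-\mu\|^2\le4\,\|g(0)-\mu\|^2.
\end{equation}

\emph{Step 3. Iteration.} Combining \eqref{gD} and \eqref{fg}, we obtain $E(0)\le CD$, that is,
\[
E(T)\le\Big(1-\frac1C\Big)E(0),\qquad C:=\frac{4c}{\kappa}+\frac{2N^2K}{c}=\frac{c}{2\lambda}.
\]
Note that $C\ge4N\sqrt{2K/\kappa}\ge8\sqrt2>11$. By \eqref{mild} and Lemma \ref{basic}~$(ii)$, each shift $f(nT+\cdot)$ is a weak solution with mean $m$ and values in $[\delta,M]$, so the same estimate applies to it. Since $E$ is non-increasing,
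\[
E(t)\le\Big(1-\frac1C\Big)^{\lfloor ct\rfloor}E(0)\le e^{1/C}e^{-ct/C}E(0)\le\frac{11}{10}\,e^{-2\lambda t}E(0).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{type3}}]
Condition \eqref{hyp} holds with $\kappa=\kappa_3(\delta,M)$ and $K=\kappa_4(\delta,M)$, by the definition of type 3.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{type1}}]
Take $\delta=0$. If $z\in[0,M]^V$ and $\max_az_a>m/2$, then $\sum_az_a>m/2$. Hence $k_0(m/2)^\alpha\le k(z,x)\le\kappa_1(M)$ for almost every $x$, which is \eqref{hyp}.
\end{proof}

\begin{remark}
The rate $\lambda$ is not optimal, but it has to depend on both $\kappa$ and $K$. Let $d=1$ and let $k$ be constant, so that $\lambda=kc^2/(8c^2+16k^2)$. For spatially homogeneous solutions, $u-v$ decays like $e^{-2kt}$. In general $\rho$ solves $\partial_t^2\rho+2k\partial_t\rho=c^2\partial_x^2\rho$, and for $k>2\pi c$ its first Fourier mode may decay with the rate $k-\sqrt{k^2-4\pi^2c^2}\le4\pi^2c^2/k$. Thus $\lambda$ has the correct order both as $k\to0$ and as $k\to\infty$.
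\end{remark}

\section{Conclusion and Outlook}

The four decay theorems of \cite{Tos} follow from the single inequality $E(0)\le C\,(E(0)-E(T))$, obtained by applying the free transport estimate to $\max\{f,m/2\}$. The same proof gives slightly more:
\begin{enumerate}
\item[(a)] The dimension is arbitrary, and the multiplicative constant is universal.
\item[(b)] For data with vacuum, the restriction $\alpha\le1$ is not needed. Singular rates such as $\rho^\alpha$ with $\alpha<0$ are also covered whenever a weak solution exists; we make no claim about existence in that case.
\end{enumerate}

The form of $V$ was used only in Lemma \ref{free}, through the facts that $a\cdot\xi$ is an integer and that it is not constant in $a$ when $\xi\ne0$. Theorem \ref{main} therefore holds for any set of $N$ velocities in $\Z^d$ that is not contained in an affine hyperplane, with $16d^2$ replaced by $4N^2$ in \eqref{decay}. We have not treated rates that vanish on a part of the torus, nor models with further collision invariants, such as the discrete Boltzmann equation.

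\end{document}
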